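\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\FPNP}{\mathrm{FP}^{\mathrm{NP}}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\begin{center}
{\Large\bf Counting the steps of O'Hara's partition bijection:\\[3pt]
solutions of two problems of Konvalinka and Pak}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
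O'Hara's algorithm extends Glaisher's bijection to all of Andrews's identities
between partitions with bounded multiplicities. Konvalinka and Pak placed its
worst-case number of steps between $\exp\Omega(n^{1/3})$ and $\exp O(n^{1/2})$.
They left open the true order, and also whether the bijection can be computed in
polynomial time by other means. In this paper, we solve both problems. The logarithm of the
worst case is asymptotic to $\gamma\,n^{1/3}(\log n)^{2/3}$ for a constant
$0.69<\gamma<0.88$, and for one explicit identity the bijection is
$\FPNP$-complete, even with $n$ in unary. By extending Yang's count of the
merges in Glaisher's bijection, we also prove a Beck-type theorem, which
shows that for every identity the average number of steps over the partitions of
weight at most $n$ is at most $n(1+\log n)$.
\end{abstract}

\section{Introduction}

A \emph{partition} $\lambda$ of $n$ is a finite multiset of positive integers,
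called \emph{parts}, whose sum is $n$. We write
$\lambda=(1^{m_1},2^{m_2},\ldots)$, where $m_i=m_i(\lambda)$ counts the parts of
size $i$. We call $n$ the \emph{weight} of $\lambda$ and denote the number of
parts by $\ell(\lambda)$. For $k\geq2$, let $\mathcal{O}_k(n)$ consist of the
partitions of $n$ that avoid the multiples of $k$, and let $\mathcal{D}_k(n)$
consist of those whose multiplicities are all less than $k$. Glaisher
\cite{Glaisher} mapped the first set bijectively onto the second by repeatedly
merging $k$ equal parts. The case $k=2$ proves Euler's partition theorem.

Andrews \cite[Chapter 8]{AndrewsBook} found all identities of this kind. Let
$a=(a_i)$ and $b=(b_i)$ be sequences in $\{1,2,\ldots\}\cup\{\infty\}$. Denote by
$\A(n)$ (resp.\ $\B(n)$) the set of partitions of $n$ with $m_i<a_i$ (resp.\
$m_i<b_i$) for all $i$. We call $(a,b,\varphi)$ an \emph{Andrews identity} if
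$\varphi$ is a bijection from $\{i\colon a_i<\infty\}$ to
$J=\{j\colon b_j<\infty\}$ such that $ia_i=\varphi(i)b_{\varphi(i)}$.

\begin{thm}[Andrews's theorem]
For every Andrews identity and every $n$, we have $|\A(n)|=|\B(n)|$.
\end{thm}

Put $\sigma=\varphi^{-1}$. A \emph{step at $j\in J$}, which is allowed when
$m_j\geq b_j$, replaces $b_j$ parts $j$ by $a_{\sigma(j)}$ parts $\sigma(j)$.
\emph{O'Hara's algorithm} makes steps for as long as one is allowed. O'Hara
\cite{OHara} proved the following theorem, and showed that her map is also the one
obtained by Remmel \cite{Remmel} and Gordon \cite{Gordon} from the involution
principle.

\begin{thm}[O'Hara's theorem]
Starting from $\lambda\in\A(n)$, every sequence of steps is finite. The final
partition $\psi(\lambda)$ does not depend on the choice of steps, and
$\psi\colon\A(n)\to\B(n)$ is a bijection.
\end{thm}

The number $L(\lambda)$ of steps does not depend on the choices either, and it is
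the subject of this paper. Glaisher's bijection is the case where $b_j=k$ and
$\sigma(j)=kj$ for all $j$. Each step then removes $k-1$ parts, so the following
theorem of Yang evaluates the total number of steps.

\begin{thm}[{\cite[Theorem 1.5]{Yang}}]\label{thmyang}
The number of partitions of $n$ in which exactly one part size is divisible by $k$
equals
\[
\frac1{k-1}\Bigg(\sum_{\lambda\in\mathcal{O}_k(n)}\ell(\lambda)
-\sum_{\lambda\in\mathcal{D}_k(n)}\ell(\lambda)\Bigg).
\]
\end{thm}

The case $k=2$ was conjectured by Beck and first proved by Andrews
\cite{AndrewsBeck}. Ballantine and Bielak \cite{BB} also proved it combinatorially,
and Ballantine and Welch \cite{BW} extended Theorem \ref{thmyang} to Euler pairs.
Yang's idea is to count the merges by iterated integer division, and to represent
each merge by an intermediate partition that breaks exactly one restriction. We
carry the second half of this idea over to all Andrews identities. The new difficulty
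is that $\sigma$ may have \emph{cycles}, among which we include fixed points, so
that the same weight can pass through a part size many times.

Say that $i$ \emph{offends} in a partition $\pi$ if $m_i(\pi)\geq a_i$. Let
$\A_1(n)$ be the set of partitions of $n$ in which exactly one size offends.

\begin{thm}\label{thmbeck}
For every Andrews identity and $n\geq1$, we have
\begin{equation}\label{eqbeck}
\sum_{\lambda\in\A(n)}L(\lambda)\leq|\A_1(n)|,
\end{equation}
with equality if $\sigma$ has no cycles. Consequently the average of $L$ over
$\A(0)\cup\cdots\cup\A(n)$ is at most $n(1+\log n)$. If $a_1=\infty$ or
$b_1=\infty$, the same bound holds for the average over $\A(n)$.
\end{thm}

Thus Glaisher's case of Theorem \ref{thmbeck} is Theorem \ref{thmyang}. The worst
case behaves very differently. Let $\LL_\varphi(n)$ be the maximum of $L$ on
$\A(n)$, and let $\LL(n)$ be the maximum of $\LL_\varphi(n)$ over all Andrews
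identities. Konvalinka and Pak obtained the following bounds.

\begin{thm}[\cite{KP}]\label{thmkp}
\begin{enumerate}[(1)]
\item If $\sigma$ forms a single path, then $\LL_\varphi(n)\leq n(1+\log n)$. Some
path has $\LL_\varphi(n)=\Omega(n\log\log n)$.
\item If all cycles have length at most $m$, where $m>2$, then
$\LL_\varphi(n)=O(n^{m-1})$.
\item Some Andrews identity has $\LL_\varphi(n)=\exp\Omega(n^{1/3})$.
\end{enumerate}
\end{thm}

No partition occurs twice in a run, so $\LL(n)$ is at most the number of partitions
of $n$, which is $\exp\Theta(n^{1/2})$. We know of no better general bound in the
literature. This gap is the first of two problems left open in \cite{KP}.

\begin{prob}\label{prob1}
Where between $\exp\Omega(n^{1/3})$ and $\exp O(n^{1/2})$ does the worst case of
O'Hara's algorithm lie?
\end{prob}

Define a \emph{path list} of size $t$ to be a sequence of distinct edges
$\{u_1,v_1\},\ldots,\{u_t,v_t\}$ on the positive integers which together form
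vertex-disjoint paths. Put
\[
c(u,v)=u+v-\gcd(u,v),\qquad M(t)=\min\sum_{s=1}^t s\,c(u_s,v_s),
\]
where the minimum is over all path lists of size $t$.

\begin{thm}\label{thmworst}
The limit $\kappa=\lim_{t\to\infty}M(t)/t^3$ exists, $1/6\leq\kappa\leq1/3$, and
\[
\log\LL(n)\sim\gamma\,n^{1/3}(\log n)^{2/3},\qquad\text{where }\gamma=(9\kappa)^{-1/3}.
\]
Moreover, there is a single Andrews identity with
$\log\LL_\varphi(n)=\Theta\big(n^{1/3}(\log n)^{2/3}\big)$.
\end{thm}

This solves Problem \ref{prob1}. The bounds on $\kappa$ give $0.69<\gamma<0.88$; we
do not have a closed form for $\gamma$. The theorem is an analogue of Landau's
result \cite{Landau} that the largest order of a permutation of $n$ letters has
logarithm asymptotic to $\sqrt{n\log n}$.

A slow algorithm may still compute an easy function. Indeed, when the cycles have
bounded length, Konvalinka and Pak computed $\psi$ in $O(n\log n)$ operations by
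integer programming. Their second problem concerns the general case.

\begin{prob}\label{prob2}
Can $\psi$ be computed in polynomial time when the cycles have unbounded length?
\end{prob}

Call an Andrews identity \emph{explicit} if $a_j$, $b_j$ and $\sigma(j)$ can be
computed in time polynomial in $j$. We write partitions in unary, so polynomial
time means polynomial in the weight. Recall that $\FPNP$ is the class of functions
computable in polynomial time with an NP oracle. A member is \emph{complete} if
every function in the class can be computed in polynomial time with one call to it.

\begin{thm}\label{thmhard}
For every explicit Andrews identity, $\psi$ belongs to $\FPNP$. There is an explicit
Andrews identity for which $\psi$ is $\FPNP$-complete.
\end{thm}

Thus the answer to Problem \ref{prob2} for explicit identities is positive if and
only if $\mathrm{P}=\mathrm{NP}$. The closest earlier results concern chip-firing.
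Farrell and Levine \cite{FL} proved that deciding whether a game on a directed
multigraph stops is NP-complete. Best, Devillers, Jan\v{c}ar and
O\v{s}\v{t}\'adal \cite{BDJO} recently extended this to simple digraphs by way of
ring Petri nets. A cycle of $\sigma$ is such a ring, so it was already known that
dynamics of this kind can encode hard problems. Those theorems are about
termination, which is automatic here. Theorem \ref{thmhard} is about the output,
holds for one identity fixed in advance, and gives completeness for $\FPNP$.

Section \ref{secohara} collects the facts about O'Hara's bijection that we need.
Theorems \ref{thmbeck}, \ref{thmworst} and \ref{thmhard} are proved in Sections
\ref{secbeck}, \ref{secworst} and \ref{sechard}, respectively. Throughout, $p_s$ is
the $s$th prime, and we use the prime number theorem $p_s\sim s\log s$.

\section{O'Hara's bijection}\label{secohara}

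A step at $j$ moves the weight
\[
z_j=jb_j=\sigma(j)a_{\sigma(j)}
\]
from the size $j$ to the size $\sigma(j)$. Conversely, any injection $\sigma$ from a
set $J$ of positive integers to the positive integers, together with a common
multiple $z_j$ of $j$ and $\sigma(j)$ for each $j\in J$, defines an Andrews identity.
The entries of $a$ and $b$ not determined by this formula are taken to be $\infty$.

Fix $\lambda\in\A(n)$. For a finitely supported vector $\kk=(k_j)_{j\in J}$ of
nonnegative integers, define
\begin{equation}\label{eqstar}
m_i(\lambda*\kk)=m_i(\lambda)+a_ik_{\varphi(i)}-b_ik_i,
\end{equation}
where a term with an infinite coefficient is omitted. Call $\kk$ \emph{attainable}
if some sequence of steps from $\lambda$ has exactly $k_j$ steps at $j$ for each
$j$. Such a sequence ends at the partition $\lambda*\kk$. Call $\kk$
\emph{sufficient} if $m_j(\lambda*\kk)<b_j$ for all $j\in J$, negative values being
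permitted.

The next lemma is the least action principle of chip-firing \cite{BL}; compare the
integer program in \cite{KP}.

\begin{lem}\label{lemleast}
If $\kk$ is attainable and $\kk'$ is sufficient, then $\kk\leq\kk'$ coordinatewise.
\end{lem}
\begin{proof}
Otherwise, take a sequence for $\kk$ and stop just before the first step, say at
$j$, that would make a count exceed the corresponding entry of $\kk'$. The counts
$\kk''$ so far satisfy $\kk''\leq\kk'$ and $k''_j=k'_j$. Hence
$b_j\leq m_j(\lambda*\kk'')\leq m_j(\lambda*\kk')<b_j$, a contradiction.
\end{proof}

Let $\nu_j(\lambda)$ be the number of steps at $j$ in a complete run. By Lemma
\ref{lemleast}, $(\nu_j(\lambda))$ is both the greatest attainable vector and the
least sufficient vector, and $L(\lambda)=\sum_j\nu_j(\lambda)$.

Now let $i_1,\ldots,i_m$ be a cycle, with $\sigma(i_h)=i_{h+1}$ and indices read
modulo $m$. By \eqref{eqstar}, sufficiency can be examined on this cycle separately
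from all other sizes. Put
\[
Z_h=z_{i_h},\qquad w_h=i_hm_{i_h}(\lambda),\qquad d_h=Z_{h-1}-i_h-w_h\geq0.
\]
Note that $i_h$ divides both $Z_{h-1}$ and $Z_h$. We call $d_h$ the \emph{deficit}
at $i_h$. The \emph{full partition} of the cycle has all its parts on the cycle and
all deficits zero. Its weight is $\sum_h(Z_h-i_h)$.

\begin{lem}\label{lemcycle}
Put $T_h=Z_h(k_{i_h}+1)$. Then
\begin{equation}\label{eqoutput}
i_hm_{i_h}(\lambda*\kk)=Z_h-i_h-d_h+T_{h-1}-T_h,
\end{equation}
and $\kk$ is sufficient on the cycle if and only if $T_h\geq T_{h-1}-d_h$ for all
$h$. Moreover,
\[
\nu_{i_h}(\lambda)\leq\lcm(Z_1,\ldots,Z_m)/Z_h-1,
\]
with equality if all deficits are zero.
\end{lem}
\begin{proof}
Equation \eqref{eqoutput} is \eqref{eqstar} multiplied by $i_h$, and sufficiency
says that its left side is at most $Z_h-i_h$. The inequalities hold when every $T_h$
equals $\lcm(Z_1,\ldots,Z_m)$. If all deficits are zero, they force the $T_h$ to be
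equal to one positive common multiple of the $Z_h$.
\end{proof}

The resulting formula for the longest run on a given cycle is due to Konvalinka and
Pak, as is the following example.

\begin{example}\label{excycle}
Take the cycle $3\to5\to4\to3$ with $z_3=15$, $z_5=20$ and $z_4=12$. Forbid every
other size $i$ by setting $\sigma(i)=z_i=i$. The full partition is
$\lambda=(3^3,4^4,5^2)\in\A(35)$. Since $\lcm(15,20,12)=60$, we get $\nu_3=3$,
$\nu_5=2$ and $\nu_4=4$. Hence $L(\lambda)=9$ and $\psi(\lambda)=(3^4,4^2,5^3)$.
\end{example}

\section{Combinatorial proof of Theorem \ref{thmbeck}}\label{secbeck}

We first show that an offending size always allows a step to be undone. Denote by
$\mathbf{e}_j$ the unit vector at $j$.

\begin{lem}\label{lemundo}
Let $\kk$ be attainable from $\lambda\in\A(n)$, and let $i$ offend in
$\lambda*\kk$. Then $\kk-\mathbf{e}_{\varphi(i)}$ is attainable from $\lambda$.
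\end{lem}
\begin{proof}
Since $m_i(\lambda*\kk)\geq a_i>m_i(\lambda)$, we have $\varphi(i)\neq i$, and a
sequence for $\kk$ contains a step at $\varphi(i)$. After the last such step the
multiplicity of $i$ never increases, so it stays at least $a_i$. In particular it is
at least $a_i+b_i$ before each later step at $i$. Delete that last step at
$\varphi(i)$. From then on the multiplicity of $i$ is lower by $a_i$ and no other
multiplicity is lower, so all later steps are still allowed.
\end{proof}

For $\lambda\in\A(n)$ and $j\in J$, define
\[
\A_{\lambda,j}=\{\lambda*\kk\colon\ \kk\text{ is attainable, and $\sigma(j)$ is the
one size that offends in }\lambda*\kk\}\subseteq\A_1(n).
\]

\begin{thm}\label{thmsets}
The sets $\A_{\lambda,j}$ are pairwise disjoint, and
$|\A_{\lambda,j}|=\nu_j(\lambda)$. If $\sigma$ has no cycles, their union is
$\A_1(n)$.
\end{thm}

We deduce Theorem \ref{thmbeck} before proving this.

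\begin{proof}[Proof of Theorem \ref{thmbeck}]
Summing $|\A_{\lambda,j}|=\nu_j(\lambda)$ over $\lambda$ and $j$ gives
\eqref{eqbeck} and its equality case. Reducing the multiplicity of the offending
size $\sigma(j)$ modulo $a_{\sigma(j)}$ shows that
\[
|\A_1(n)|=\sum_{j\in J}\ \sum_{1\leq r\leq n/z_j}|\A(n-rz_j)|.
\]
Since $z_j\geq j$, the number of terms is at most
$\sum_{j\leq n}n/j\leq n(1+\log n)$. Applying the same formula to every weight
$N\leq n$, we obtain
\[
\sum_{N\leq n}\sum_{\lambda\in\A(N)}L(\lambda)\leq n(1+\log n)\sum_{N\leq n}|\A(N)|.
\]
If $a_1=\infty$ or $b_1=\infty$, then $|\A(N)|=|\B(N)|$ is nondecreasing in $N$.
Therefore $|\A_1(n)|\leq n(1+\log n)|\A(n)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsets}]
For disjointness, suppose that $\pi=\lambda*\kk=\lambda'*\kk'$, where $\kk$ and
$\kk'$ are attainable from $\lambda,\lambda'\in\A(n)$. We prove
$(\lambda,\kk)=(\lambda',\kk')$ by induction on $\sum_jk_j$. Right after a step at
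$j$, the size $\sigma(j)$ offends. So if nothing offends in $\pi$, then
$\kk=\kk'=0$. If $i$ offends in $\pi$, we apply Lemma \ref{lemundo} to both vectors
and use the induction hypothesis. Thus $\pi$ determines $\lambda$ and $\kk$, and its
offending size determines $j$.

We now have a map $\lambda*\kk\mapsto k_j$ from $\A_{\lambda,j}$ to
$\{1,\ldots,\nu_j(\lambda)\}$. Given $r$ in this range, choose an attainable $\kk$
with $k_j=r$ and the smallest sum of entries. Some size offends in $\lambda*\kk$
because $\kk\neq0$. By Lemma \ref{lemundo} and minimality, it can only be
$\sigma(j)$. Hence the map is onto.

Next let $\lambda*\kk$ and $\lambda*\kk'$ lie in $\A_{\lambda,j}$ with $k_j=k'_j$,
and suppose that $S=\{h\in J\colon k_h>k'_h\}$ is nonempty. For $h\in S$ we have
$h\neq j$, so $i=\sigma(h)$ does not offend in $\lambda*\kk$. By \eqref{eqstar},
\[
a_i>m_i(\lambda*\kk)=m_i(\lambda*\kk')+a_i(k_h-k'_h)-b_i(k_i-k'_i)
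\geq a_i-b_i(k_i-k'_i).
\]
So the last term is present and $i\in S$. Thus $\sigma(S)\subseteq S$. In a sequence
for $\kk$, consider the last step made at a member $h$ of $S$. After it $\sigma(h)$
offends, and no step at $\sigma(h)$ follows. Hence $\sigma(h)$ offends in
$\lambda*\kk$, a contradiction. Therefore $\kk\leq\kk'$, and by symmetry
$\kk=\kk'$. This proves $|\A_{\lambda,j}|=\nu_j(\lambda)$.

Finally, assume that $\sigma$ has no cycles, and let $i$ offend in $\pi\in\A_1(n)$.
Reverse steps at $\varphi(i)$ until $i$ no longer offends. Now only $\varphi(i)$ can
offend, and if it does, we treat it in the same way. The sizes
$i,\varphi(i),\varphi^2(i),\ldots$ so treated are distinct and at most $n$. Hence we
arrive at some $\lambda\in\A(n)$, and $\pi\in\A_{\lambda,\varphi(i)}$.
\end{proof}

\begin{example}
Table \ref{tablebeck} shows the nine partitions that represent the nine steps in
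Example \ref{excycle}. For that identity $\A(36)$ is empty while
$(3^{12})\in\A_1(36)$, so \eqref{eqbeck} can be strict.
\end{example}

\begin{table}[ht]
\centering
\begin{tabular}{cccl}
\toprule
$j$ & $\sigma(j)$ & $\nu_j(\lambda)$ & $\A_{\lambda,j}\subseteq\A_1(35)$\\
\midrule
$3$ & $5$ & $3$ & $\{(3^2,4,5^5),\ (3,4^3,5^4),\ (5^7)\}$\\[2pt]
$5$ & $4$ & $2$ & $\{(3^2,4^6,5),\ (3,4^8)\}$\\[2pt]
$4$ & $3$ & $4$ & $\{(3^7,4,5^2),\ (3^6,4^3,5),\ (3^{10},5),\ (3^9,4^2)\}$\\
\bottomrule
\end{tabular}
\caption{The sets $\A_{\lambda,j}$ for $\lambda=(3^3,4^4,5^2)$, each listed by
increasing $k_j$}\label{tablebeck}
\end{table}

\begin{remark}
The order $n\log n$ in Theorem \ref{thmbeck} is the best possible for a bound valid
for all identities. Let $\sigma$ follow the path
$1,2,3,6,5,10,\ldots,u,2u,u+2,\ldots$, where $u$ is odd, with $z_u=2u$ and
$z_{2u}=2u(u+2)$. In $\psi(\lambda)$, the initial segment of the path ending at $u$
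carries weight $O(u^3)$. So if $m_1(\lambda)\geq n/3$, then
$\nu_u(\lambda)\geq(n/3-O(u^3))/(2u)$, and summing over odd $u\leq n^{1/4}$ gives
$L(\lambda)=\Omega(n\log n)$. With $\lambda=(1^n)$, this also closes the gap in
Theorem \ref{thmkp}(1).

Now end the path at the first size $2u$ with $u>n^{1/4}$, and forbid all sizes off
the path. Since $a_1=\infty$, at least half of the members of
$\A(0)\cup\cdots\cup\A(n)$ have weight at least $n/2$. Each of these has
$m_1\geq n/2-O(n^{3/4})$, so the average of $L$ is $\Omega(n\log n)$.
\end{remark}

\section{Proof of Theorem \ref{thmworst}}\label{secworst}

We begin with the constant. Call $\sum_ss\,c(u_s,v_s)$ the \emph{cost} of a path
list. Deleting edges and renumbering the others in order does not increase the cost,
so $M$ is nondecreasing. In an optimal list $c(u_s,v_s)$ is nonincreasing in $s$.
Also $c(u,v)\geq\max(u,v)$. The separation of small and large primes in the next
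proof is familiar from the study of the divisor graph; see \cite{McNew}.

\begin{lem}\label{lemkappa}
The limit $\kappa=\lim M(t)/t^3$ exists and lies in $[1/6,1/3]$.
\end{lem}
\begin{proof}
The last $t+1-s$ edges of an optimal list cover more than $t+1-s$ vertices, so
$c(u_s,v_s)>t+1-s$. On the other hand, the edges $\{t+1-s,\,2(t+1-s)\}$ form a path
list. Hence
\begin{equation}\label{eqMbounds}
t(t+1)(t+2)/6\leq M(t)\leq t(t+1)(t+2)/3.
\end{equation}

Fix an integer $K\geq2$, and let $P$ be the product of the primes up to $K$. Write
each positive integer as $u=\hat u\tilde u$, where all primes of $\hat u$ divide $P$
and $\gcd(\tilde u,P)=1$. The vertices of an optimal list of size $t$ are at most
$2t^3$, and only $O_K((\log t)^K)$ integers in that range have $\tilde u\leq P$.
Delete the edges that meet such integers. This leaves a list of size $t'=t-o(t)$ and
cost at most $M(t)$.

Let $R\equiv1\pmod P$. For $0\leq r<R$ and each remaining vertex $u$, put
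\[
f_r(u)=\hat u\,(R\tilde u-rP)\leq Ru.
\]
The second factor is positive and prime to $P$, and its residue modulo $R$ determines
$r$. So $(u,r)\mapsto f_r(u)$ is injective, and the maps $f_r$ produce $R$
vertex-disjoint copies of the list.

If $\tilde u=\tilde v$, then $c(f_r(u),f_r(v))\leq R\,c(u,v)$ because $c$ is
homogeneous. If $\tilde u\neq\tilde v$, then $u/\gcd(u,v)$ or $v/\gcd(u,v)$ has a
prime factor larger than $K$. Hence $\gcd(u,v)\leq(u+v)/K$ and
\[
c(f_r(u),f_r(v))\leq R(u+v)\leq\frac K{K-1}\,R\,c(u,v).
\]
Place the $r$th copy of the $s$th edge in position $Rs-r$. This shows that
$M(Rt')\leq\frac K{K-1}R^3M(t)$. Letting $R\to\infty$ and using monotonicity, we get
\[
\limsup_{x\to\infty}\frac{M(x)}{x^3}\leq\frac K{K-1}\cdot\frac{M(t)}{t'^3}.
\]
Now let $t\to\infty$ along a sequence attaining the lower limit, and then let
$K\to\infty$.
\end{proof}

In Glaisher's case, Yang counts the merges that start from $m_i$ equal parts as
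$\lfloor m_i/k\rfloor+\lfloor m_i/k^2\rfloor+\cdots$. Each division passes its
quotient to the next size and leaves its remainder behind. The same computation can
be made on a cycle once we guess the weight $X_0$ that enters the first size.

Let $\lambda\in\A(n)$, and consider a cycle with $Z_h\leq n$ for all $h$, in the
notation of Section \ref{secohara}. For a nonnegative multiple $X_0$ of $Z_0=Z_m$,
define
\[
X_h=Z_h\left\lfloor\frac{X_{h-1}+w_h}{Z_h}\right\rfloor,\qquad
r_h=X_{h-1}+w_h-X_h\qquad(1\leq h\leq m).
\]
Here $0\leq r_h<Z_h$, and $X_m$ need not equal $X_0$. Put
$\Lambda_h=\lcm(Z_0,\ldots,Z_h)$ and $\rho_h=\Lambda_h/\Lambda_{h-1}$. Adding a
multiple of $\Lambda_h$ to $X_0$ adds the same amount to $X_1,\ldots,X_h$ and leaves
$r_1,\ldots,r_h$ unchanged.

Let $e$ be the largest index in $\{0,\ldots,m-1\}$ such that $r_1+\cdots+r_e<n$ for
every choice of $X_0$.

\begin{lem}\label{lemflow}
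For all $h$, we have $\nu_{i_h}(\lambda)\leq2n\Lambda_e$.
\end{lem}
\begin{proof}
If $e=m-1$, this follows from Lemma \ref{lemcycle}. Otherwise some $X_0$ gives
$r_1+\cdots+r_{e+1}\geq n$, and we may take $X_0<\Lambda_{e+1}\leq n\Lambda_e$. Then
$X_m=X_0+\sum_hw_h-\sum_hr_h\leq X_0$. Put $k_{i_h}=X_h/Z_h$ for $1\leq h\leq m$. The
quantity $i_hm_{i_h}(\lambda*\kk)$ equals $r_h$ for $h\geq2$, and equals
$w_1+X_m-X_1\leq r_1$ for $h=1$. So $\kk$ is sufficient on the cycle, and
$\nu_{i_h}(\lambda)\leq X_h\leq X_0+n$.
\end{proof}

To bound $\Lambda_e$, we show that each new factor of the least common multiple
permits large remainders. Say that an interval $[h,h']\subseteq[1,e]$ \emph{retains}
the number $y$ if, starting from any $X_0$, we can achieve $r_h+\cdots+r_{h'}\geq y$
by adding a nonnegative multiple of $\Lambda_{h-1}$ to $X_0$.

\begin{lem}\label{lemretain}
The following hold.
\begin{enumerate}[(1)]
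\item If pairwise disjoint intervals retain $y_1,y_2,\ldots$, then
$y_1+y_2+\cdots<n$.
\item The interval $[h,h]$ retains $Z_h-Z_h/\rho_h$, which is at least
$i_h(\rho_h-1)$.
\item Put $u=i_h$ and $v=i_{h'+1}$. Suppose that a prime $p>u$ divides $Z_h$ and
$Z_{h'}$ but divides neither $\Lambda_{h-1}$ nor $v$. Then $[h,h']$ retains
$(p-u)\,c(u,v)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Treat the intervals from left to right. Each adjustment of $X_0$ preserves the
earlier remainders, so in the end $y_1+y_2+\cdots\leq r_1+\cdots+r_e<n$.

(2) As multiples of $\Lambda_{h-1}$ are added, $r_h$ runs through all members in
$[0,Z_h)$ of a residue class modulo $\gcd(Z_h,\Lambda_{h-1})=Z_h/\rho_h$. This modulus
is divisible by $i_h$.

(3) Put $g=\gcd(u,v)$ and
\[
Y=X_{h-1}+w_h,\qquad S=w_{h+1}+\cdots+w_{h'},\qquad R=r_h+\cdots+r_{h'}.
\]
Since $pu$ divides $Z_h$ and $pv$ divides $Z_{h'}$, we have
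\begin{equation}\label{eqcong}
r_h=Y-X_h\equiv Y\pmod{pu},\qquad R=Y+S-X_{h'}\equiv Y+S\pmod{pv}.
\end{equation}

Assume first that $v<p$. The multiples of $pu$ represent all multiples of $pg$ modulo
$pv$. So there is a multiple $Y^*$ of $pu$ for which the least nonnegative residue of
$Y^*+S$ modulo $pv$ is at least $pv-pg$. Choose $y$ with $pu-uv\leq y<pu$ and
$Y^*+y\equiv Y\pmod{uv}$, and note that $y>0$. Since $p\nmid\Lambda_{h-1}$, adding a
multiple of $uv\Lambda_{h-1}$ to $X_0$ achieves $Y\equiv Y^*+y\pmod{puv}$. Now
\eqref{eqcong} gives $R\geq r_h\geq y$ and $R-y\equiv Y^*+S\pmod{pv}$. Therefore
\[
R\geq y+pv-pg\geq p\,c(u,v)-uv\geq(p-u)\,c(u,v).
\]

If $v>p$, we add a multiple of $v\Lambda_{h-1}$ so that the least nonnegative residue
of $Y+S$ modulo $pv$ is at least $(p-1)v$. Then
$R\geq(p-1)v\geq(p-u)(u+v-1)\geq(p-u)\,c(u,v)$.
\end{proof}

For the rest of this section, put
\[
F=n^{1/3}(\log n)^{2/3},\qquad\tau=F/\log n=(n/\log n)^{1/3},
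\]
so that $n=F\tau^2$. The next two theorems supply the upper and the lower bound.

\begin{thm}\label{thmupper}
Uniformly over all identities, all $\lambda\in\A(n)$ and all cycles with every
$Z_h\leq n$, we have $\log\Lambda_e\leq(\gamma+o(1))F$.
\end{thm}

\begin{thm}\label{thmlower}
For each large $t$ there is a cycle with every $Z_h\leq t^{2+o(1)}$, whose full
partition $\lambda$ has weight at most $(\kappa+o(1))t^3\log t$ and satisfies
$\log L(\lambda)\geq(1-o(1))t\log t$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmworst}]
The assertions on $\kappa$ are Lemma \ref{lemkappa}. Let $\lambda\in\A(n)$, and write
$\nu_j=\nu_j(\lambda)$. If $\nu_j>0$, then $j\leq z_j\leq n$. By \eqref{eqstar},
\[
z_j\nu_j\leq jm_j(\lambda)+z_{\varphi(j)}\nu_{\varphi(j)},
\]
where the last term is absent if $a_j=\infty$. Iterate this along
$j,\varphi(j),\varphi^2(j),\ldots$. If the last term is eventually absent or zero, we
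get $\nu_j\leq n$. Otherwise $j$ lies on a cycle with every $Z_h\leq n$, and Lemma
\ref{lemflow} and Theorem \ref{thmupper} apply. Summing over at most $n$ sizes gives
$\log\LL(n)\leq(\gamma+o(1))F$.

Conversely, fix $0<\varepsilon<1$ and apply Theorem \ref{thmlower} with
$t=\lfloor(1-\varepsilon)(3/\kappa)^{1/3}\tau\rfloor$. The full partition has weight
$W\leq((1-\varepsilon)^3+o(1))n$. For large $n$, the number $n-W$ exceeds every size on
the cycle, so adding one unrestricted part $n-W$ gives a member of $\A(n)$ with the
same number of steps. Since $t\log t\sim(1-\varepsilon)\gamma F$, the asymptotic
formula follows.

For the last assertion, let $t$ run through $2,4,8,\ldots$, and let
$u_1<\cdots<u_t$ be the odd numbers between $2t$ and $4t$. Form the cycle
$u_1,2u_1,\ldots,u_t,2u_t$ with
\[
z_{u_s}=2u_sp_s,\qquad z_{2u_s}=2u_su_{s+1},\qquad u_{t+1}=u_1.
\]
These cycles are disjoint and avoid $1$, so together they define one identity with
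$a_1=\infty$. The full partition of the cycle for $t$ has weight $O(t^3\log t)$. By
Lemma \ref{lemcycle}, it needs at least $p_1\cdots p_t/(32t^2)-1\geq t!/(32t^2)-1$
steps. Given $n$, take the largest $t$ for which the weight is at most $n$, and fill up
with parts $1$. Then $t=\Omega(\tau)$, so $\log\LL_\varphi(n)=\Omega(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmupper}]
Put $\omega=(\log n)^{1/4}$. We have
$\log\Lambda_e\leq\log n+\sum_{h=1}^e\log\rho_h$, and each $\rho_h\leq n$. We first
discard three kinds of indices, using Lemma \ref{lemretain}(1) and (2).
\begin{enumerate}[(i)]
\item Indices for which $\rho_h$ has no prime factor above $F/\omega$. The product of
these $\rho_h$ divides $\lcm(1,\ldots,n)$ and involves $O(\tau/\omega)$ primes. So its
logarithm is $O(F/\omega)$.
\item Indices with $\rho_h>\omega F$. If there are $x$ of them, then
$(\omega F-1)x^2/2<n$ because the sizes $i_h$ are distinct. So
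$x=O(\tau/\sqrt\omega)$, and they contribute $O(F/\sqrt\omega)$.
\item Indices with $\rho_h>1$ and $Z_h>\omega F\tau$. Each retains $Z_h/2$, so there
are at most $2\tau/\omega$ of them, and they contribute $O(F/\omega)$.
\end{enumerate}

Call the other indices in $[1,e]$ \emph{good}. For good $h$, we have
$\rho_h\leq\omega F$, and $\rho_h$ has a prime factor $p=p(h)>F/\omega$. Moreover
\[
Z_h/p<\omega^2\tau=F/\omega^2<p/\omega.
\]
Thus $p$ is the only prime above $F/\omega$ that divides $Z_h$, and $p^2\nmid Z_h$.
Since $p\mid\rho_h$, it follows that $p\nmid\Lambda_{h-1}$. Hence the primes $p(h)$ are
distinct. Also $p\nmid i_h$, so $i_h\leq Z_h/p<p/\omega$.

Let $h'\geq h$ be the least index with $p(h)\nmid i_{h'+1}$. We have $h'\leq m-1$,
since $i_m$ divides $Z_0$. The prime $p(h)$ divides all of $Z_h,\ldots,Z_{h'}$, so
$[h,h']$ contains no other good index. These intervals are therefore disjoint, and all
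but at most one lie in $[1,e]$. Let $t$ be the number that do. By Lemma
\ref{lemretain}(1) and (3),
\begin{equation}\label{eqmain}
\Big(1-\frac1\omega\Big)\sum p(h)\,c(i_h,i_{h'+1})<n,
\end{equation}
where the sum is over these $t$ intervals.

We claim that $t\leq((3/\kappa)^{1/3}+o(1))\tau$, and for this we may assume
$t\geq\tau$. The intervals are disjoint and $i_1,\ldots,i_{e+1}$ are distinct. So the
edges $\{i_h,i_{h'+1}\}$, ordered by increasing $p(h)$, form a path list. Delete the
first $t_1=\lceil t/\log t\rceil$ of them. For $s>t_1$, the prime of the $s$th edge is
at least $p_s\geq(1-o(1))(s-t_1)\log t$. Thus \eqref{eqmain} gives
\[
n\geq(1-o(1))M(t-t_1)\log t\geq\Big(\frac\kappa3-o(1)\Big)t^3\log n,
\]
which proves the claim. Finally,
\[
\log\Lambda_e\leq(t+1)\log(\omega F)+o(F)
\leq\Big(\frac13\Big(\frac3\kappa\Big)^{1/3}+o(1)\Big)F=(\gamma+o(1))F.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlower}]
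Take an optimal path list of size $t$. Since $c(u_s,v_s)$ is nonincreasing,
\eqref{eqMbounds} gives $c(u_s,v_s)=O(t^3/s^2)$. Keep only the edges with
$s>t(\log t)^{-1/8}$, without renumbering them. Their vertices are at most
$B=O(t(\log t)^{1/4})$, while $p_s=\Omega(t(\log t)^{7/8})$. So $p_s>B$ for large $t$.

Orient each of the remaining paths, and subdivide its edges $u_s\to v_s$ as
\[
u_s\to p_s\gcd(u_s,v_s)\to v_s.
\]
The new vertex has largest prime factor $p_s>B$, so all vertices are distinct. Join
the paths end to start into one cycle, and set $Z_h=\lcm(i_h,i_{h+1})$. The two halves
of the $s$th edge have $Z_h=p_su_s$ and $Z_h=p_sv_s$. Each of the at most $t$ joining
edges has $Z_h\leq B^2$. Hence the full partition has weight
\[
\sum_h(Z_h-i_h)\leq\sum_sp_s\,c(u_s,v_s)+tB^2
\leq(1+o(1))M(t)\log t+O\big(t^3\sqrt{\log t}\big).
\]
The least common multiple of the $Z_h$ is divisible by $t-o(t)$ distinct primes larger
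than $t$. Lemma \ref{lemcycle} now gives the bound on $L(\lambda)$.
\end{proof}

\begin{remark}
If all sizes off this cycle are forbidden, the full partition is the only permitted
partition of its weight. So the bound of Theorem \ref{thmbeck} for a single weight
fails without some hypothesis on the identity.
\end{remark}

\section{Proof of Theorem \ref{thmhard}}\label{sechard}

In this section we construct one identity whose bijection finds the least positive
solution of a system of incongruences. The encoding of Boolean formulas by residues
modulo small primes goes back to Stockmeyer and Meyer \cite{SM}.

Put $q_s=p_{2s+1}\geq5$, and call the primes $p_2,p_4,p_6,\ldots$ \emph{labels}. An
\emph{$N$-test} is a pair $(P,\alpha)$, where $P>1$ is a product of at most four
distinct primes among $q_1,\ldots,q_N$ and $1\leq\alpha<P$. An integer $x$
\emph{passes} this test if $x\not\equiv\alpha\pmod P$. In particular $q_1\cdots q_N$
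passes every $N$-test.

List all triples $(N,P,\alpha)$ lexicographically, and give them the labels in
increasing order. For fixed $N$, let $H$ be the least power of $2$ exceeding $2q_N^4$.
If $u$ is the label of an $N$-test $(P,\alpha)$, let $u^+$ be the label of the next
$N$-test in cyclic order. The \emph{$N$th cycle} is
\[
\cdots\to4u\to u\to2u\to8u\to4u^+\to\cdots,
\]
with
\[
z_{4u}=Hu,\qquad z_u=2uP,\qquad z_{2u}=Hu,\qquad z_{8u}=8uu^+.
\]
The labels are distinct odd primes, so all sizes on all these cycles are distinct.
Each $z_j$ is a common multiple of $j$ and $\sigma(j)$. Hence the cycles together
define an Andrews identity. It is explicit, since the triple with a given label is
found by enumeration. The length of the $N$th cycle and all its $z_j$ are bounded by a
polynomial in $N$.

\begin{thm}\label{thmtests}
For this identity, given $N$ and a set $E$ of $N$-tests, one can construct in time
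polynomial in $N$ a partition $\lambda_E\in\bigcup_n\A(n)$, of weight polynomial in
$N$, with the following property. The least positive integer that passes all tests in
$E$ can be computed from $E$ and $\psi(\lambda_E)$ in polynomial time.
\end{thm}

We also use Krentel's theorem \cite{Krentel}: it is $\FPNP$-complete to find the
lexicographically largest satisfying assignment of a Boolean formula, or to report that
there is none. By negating the variables, we may replace largest by smallest.

\begin{proof}[Proof of Theorem \ref{thmhard}]
Take any explicit identity and $\lambda\in\A(n)$. The vector $(\nu_j(\lambda))$ is
supported on $\{j\colon z_j\leq n\}$, and its entries are at most $\LL(n)\leq2^n$.
Whether some sufficient vector with these two properties has its $j$th entry below a
given bound is a question in NP. By Lemma \ref{lemleast}, binary search finds each
$\nu_j(\lambda)$, and \eqref{eqstar} then gives $\psi(\lambda)$. So $\psi\in\FPNP$.

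For completeness, take a Boolean formula $\Phi$ in variables $y_2,\ldots,y_l$. Introduce
variables $y_{l+1},\ldots,y_v$ for its gates, so that $\Phi$ is expressed by clauses in
at most three variables. With one more variable $y_1$, impose the constraints
\begin{equation}\label{eqconstraints}
y_i\leq y_1\ \text{ for each }i,\qquad
(y_1=0\text{ or }C)\ \text{ for each clause }C.
\end{equation}
Each involves at most four variables. The solutions in $\{0,1\}^v$ are the zero vector
and the vectors with $y_1=1$ that extend a satisfying assignment of $\Phi$ by its gate
values. So it suffices to find the lexicographically least nonzero solution, if there
is one.

Let $N=v^2$ and $Q=q_1\cdots q_N$. Divide these primes into $v$ groups of $v$, with
products $Q_1,\ldots,Q_v>4^v$, and put
\[
\theta_i=\left\lceil\frac{Q_i}{4^i}\right\rceil\frac Q{Q_i},\qquad\text{so that}\qquad
\frac Q{4^i}\leq\theta_i<\frac{2Q}{4^i}.
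\]
Then $\theta_i>\sum_{j>i}\theta_j$ and $\sum_i\theta_i<Q$. Hence
$x(y)=\sum_iy_i\theta_i$ maps $\{0,1\}^v$ into $[0,Q)$ and is strictly increasing in the
lexicographic order. Since $Q/Q_i$ divides $\theta_i$ and $Q$ does not, some prime
$f_i\mid Q_i$ does not divide $\theta_i$. For an integer $x$, put $y_i(x)=0$ if
$f_i\mid x$, and $y_i(x)=1$ otherwise. Require the following of $x$.
\begin{enumerate}[(i)]
\item For each $i$ and each prime $q\mid Q_i$, we have $x\equiv0$ or $x\equiv\theta_i$
modulo $\lcm(f_i,q)$.
\item The vector $(y_i(x))$ satisfies each constraint in \eqref{eqconstraints}.
\end{enumerate}
Each single requirement holds for $x=0$ and depends only on $x$ modulo a product of at
most four of the primes. So together they amount to passing a set $E$ of $N$-tests,
which can be listed in polynomial time.

Condition (i) says that $x\equiv y_i(x)\theta_i\pmod{Q_i}$ for all $i$. Therefore the
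integers in $[0,Q)$ that pass are exactly the numbers $x(y)$, where $y$ solves
\eqref{eqconstraints}. If $\Phi$ is unsatisfiable, the least positive integer that
passes is $Q$. Otherwise it is $x(y)$ for the least nonzero solution $y$, and $y$ is
read off from its residues modulo the $f_i$. Theorem \ref{thmtests} computes this
integer with one call to $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtests}]
Let $K$ be $H$ times the product of the labels on the $N$th cycle. It is prime to every
$q_s$. For the test $(P,\alpha)$ with label $u$, define $r$ by
\[
r\equiv\frac K{2u}\,\alpha\pmod P,\qquad1\leq r<P.
\]
Put $\delta=1$ if the test lies in $E$, and $\delta=0$ otherwise. Let $\lambda_E$ have
all its parts on the $N$th cycle, with
\[
m_{4u}=a_{4u}-1,\qquad m_u=H-2r+1,\qquad m_{2u}=r-1+\delta,\qquad m_{8u}=a_{8u}-1.
\]
Since $a_u=H$ and $a_{2u}=P$, no size offends. The weight is less than the sum of the
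$z_j$ on the cycle, so it is polynomial in $N$.

We index the deficits and the numbers $T$ of Lemma \ref{lemcycle} by part sizes. The
deficits are $d_{4u}=d_{8u}=0$, $d_u=2u(r-1)$ and $d_{2u}=2u(P-r-\delta)$. So the
sufficient vectors on this cycle correspond to the positive multiples $T_j$ of $z_j$
that satisfy
\[
T_u\geq T_{4u}-2u(r-1),\qquad T_{2u}\geq T_u-2u(P-r-\delta),\qquad
T_{4u^+}\geq T_{8u}\geq T_{2u}
\]
for every label $u$. The first two inequalities give $T_{4u}-T_{2u}<2uP<Hu$. Both
$T_{4u}$ and $T_{2u}$ are multiples of $Hu$, so $T_{4u}\leq T_{2u}$. Going around the
cycle, we see that all the numbers $T_{4u}$, $T_{2u}$ and $T_{8u}$ are equal. The least
common multiple of the corresponding $z_j$ is $K$, so their common value is $Kx$ for a
positive integer $x$.

Given $x$, put $\xi=Kx/(2u)$. The only remaining condition at the label $u$ is that
$T_u/(2u)$ be a multiple of $P$ in the interval
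\[
[\,\xi-r+1,\ \xi-r+P-\delta\,].
\]
All members of this interval are positive, because $\xi\geq H/2>P$. If $\delta=0$, it
always contains a multiple of $P$. If $\delta=1$, it contains one if and only if
$\xi\not\equiv r\pmod P$, that is, if and only if $x$ passes the test $(P,\alpha)$.
Hence $x$ arises from a sufficient vector exactly when it passes all tests in $E$.

By Lemma \ref{lemleast}, the run from $\lambda_E$ gives the least such $x$. Since
$P\mid T_u$, equation \eqref{eqoutput} yields
\[
u\,m_u(\psi(\lambda_E))\equiv Kx-u(2r-1)\pmod P.
\]
This determines $x$ modulo each of $q_1,\ldots,q_N$. As $1\leq x\leq q_1\cdots q_N$,
the Chinese remainder theorem recovers $x$.
\end{proof}

\begin{example}
For $N=1$, the tests $(5,1),\ldots,(5,4)$ have labels $3,7,13,19$. Here $H=2048$ and
$K=10622976\equiv1\pmod5$. Take $E=\{(5,1),(5,2)\}$, so that $x=3$. At the label $u=3$
we have $r=1$, $\xi=5311488$ and $T_3/6=5311490$. Thus the algorithm makes $1062297$
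steps at the size $3$ and leaves five parts $3$. This agrees with
$3\cdot5\equiv Kx-3\pmod5$.
\end{example}

\begin{remark}
The hardness belongs to the map $\psi$ and not to the identity. For any explicit
identity, dynamic programming ranks and unranks the members of $\A(n)$ and $\B(n)$
lexicographically in time polynomial in $n$. Matching equal ranks gives a
polynomial-time bijection.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AndrewsBook} G.E. Andrews, \emph{The Theory of Partitions}, Cambridge
University Press, Cambridge, 1998.
\bibitem{AndrewsBeck} G.E. Andrews, Euler's partition identity and two problems of
George Beck, Math. Student 86 (2017), 115--119.
\bibitem{BB} C. Ballantine and R. Bielak, Combinatorial proofs of two Euler type
identities due to Andrews, arXiv:1803.06394.
\bibitem{BW} C. Ballantine and A. Welch, Beck-type identities for Euler pairs of order
$r$, arXiv:2006.02335.
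\bibitem{BDJO} E. Best, R. Devillers, P. Jan\v{c}ar and M. O\v{s}\v{t}\'adal,
Complexity of liveness in ring Petri nets and of halting in chip-firing on simple
digraphs, arXiv:2610.23523.
\bibitem{BL} B. Bond and L. Levine, Abelian networks I. Foundations and examples, SIAM
J. Discrete Math. 30 (2016), 856--874.
\bibitem{FL} M. Farrell and L. Levine, CoEulerian graphs, Proc. Amer. Math. Soc. 144
(2016), 2847--2860.
\bibitem{Glaisher} J.W.L. Glaisher, A theorem in partitions, Messenger of Math. 12
(1883), 158--170.
\bibitem{Gordon} B. Gordon, Sieve-equivalence and explicit bijections, J. Combin.
Theory Ser. A 34 (1983), 90--93.
\bibitem{KP} M. Konvalinka and I. Pak, Geometry and complexity of O'Hara's algorithm,
Adv. in Appl. Math. 42 (2009), 157--175.
\bibitem{Krentel} M.W. Krentel, The complexity of optimization problems, J. Comput.
System Sci. 36 (1988), 490--509.
\bibitem{Landau} E. Landau, \"Uber die Maximalordnung der Permutationen gegebenen
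Grades, Arch. Math. Phys. (3) 5 (1903), 92--103.
\bibitem{McNew} N. McNew, Counting primitive subsets and other statistics of the
divisor graph of $\{1,2,\ldots,n\}$, European J. Combin. 92 (2021), 103237.
\bibitem{OHara} K.M. O'Hara, Bijections for partition identities, J. Combin. Theory
Ser. A 49 (1988), 13--25.
\bibitem{Remmel} J.B. Remmel, Bijective proofs of some classical partition identities,
J. Combin. Theory Ser. A 33 (1982), 273--286.
\bibitem{SM} L.J. Stockmeyer and A.R. Meyer, Word problems requiring exponential time,
Proc. 5th ACM Symposium on Theory of Computing (1973), 1--9.
\bibitem{Yang} J.Y.X. Yang, Combinatorial proofs and generalizations of conjectures
related to Euler's partition theorem, European J. Combin. 76 (2019), 62--72.
\end{thebibliography}

\end{document}
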